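\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=22mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{rmks*}{Remarks}
\def\Z{\mathbb{Z}}

\begin{document}

\title{The Smallest Sum of Two Generating Sets in $\Z_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimum of $|A+B|$ over affinely generating sets $A,B\subseteq\Z_p^n$ of prescribed sizes, for every prime $p$ and every pair of sizes. The same is done when only $A$ has to generate. For $p=2$ this sharpens a lower bound of Even-Zohar, which is tight for a discrete family of densities, but is too small by a factor of $2-o(1)$ at some others.

The extremal pairs are initial segments of an order that depends on a partition of $|A|$. In $\Z_2^n$ the answer is the least of at most $2^{n-1}$ explicit expressions of Kruskal--Katona type. A long list is unavoidable: for a single value of $|A|$, one may need $2^{(1-o(1))n/\log_2 n}$ different sets $A$ as $|B|$ varies.
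\end{abstract}

\section{Introduction}

Let $p$ be a prime and $G=\Z_p^n$, with $n\ge1$. Among all sets $A,B\subseteq G$ of sizes $a,b\geq 1$, the least size of $A+B=\{x+y \mid x\in A,\ y\in B\}$ is the Hopf--Stiefel number
\begin{equation}\label{hs}
a\circ b=\min_{j\ge0}\; p^j\left(\lceil a/p^j\rceil+\lceil b/p^j\rceil-1\right),
\end{equation}
see \cite{yuz,bl,ek,ekp}. The standard extremal sets lie in as small a subgroup as their sizes permit. It is therefore natural to add the requirement that $A$ \emph{affinely generates} $G$, meaning that no coset of a proper subgroup contains it. We write this as $\langle A\rangle=G$, and for $n+1\le a\le p^n$ and $1\le b\le p^n$ we put
$$\mu(a,b)=\min\left\{|A+B| \;\middle|\; A,B\subseteq G,\ \langle A\rangle=G,\ |A|=a,\ |B|=b\right\}.$$
One may also require both sets to generate. We shall see that for $a\le b$ the minimum is then the same.

In $\Z^n$ the corresponding problem was solved by Gardner and Gronchi~\cite{gg}. In $\Z_2^n$, the case $a=n+1$ is Harper's vertex-isoperimetric theorem~\cite{harper}. The general question in $\Z_2^n$ was taken up by Even-Zohar~\cite{ez}. To state his result, abbreviate $\binom{m}{\le k}=\binom m0+\dots+\binom mk$, and likewise $\binom m{<k}$. Given $m\le n$, there are unique integers $0\le k\le m$ and $x$ with
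\begin{equation}\label{expand}
b=2^{n-m}\binom m{<k}+x,\qquad 1\le x\le 2^{n-m}\binom mk .
\end{equation}
Let $a\le\frac34 2^n$, and let $t$ be the largest integer with $a\le(t+1)2^{n-t}$. In this notation, Theorem~1 of~\cite{ez} reads
\begin{equation}\label{old}
\mu(a,b)\;\ge\;2^{n-m}\binom m{\le k}+\frac{m-k}{k+1}\,x\qquad\text{for } m=t-1 .
\end{equation}
Preimages of Hamming balls in $\Z_2^t$ attain this bound, and~\cite{ez} anticipates that it can be improved at other sizes.

The later work that we know of concerns special ranges or equal summands. Even-Zohar and Lev~\cite{ezlev} studied generating pairs in $\Z_2^n$ with $|A+B|<|A|+|B|$. For $A=B$ the problem is the quantitative Freiman--Ruzsa theorem. After the work of Green and Tao~\cite{gt}, its optimal form was found in~\cite{ez} for $p=2$. Even-Zohar and Lovett~\cite{ezl} gave a bound for odd $p$ that is sharp at large half-integer doubling constants. Jing, Kong and Roy~\cite{jkr} obtained the optimal exponent in all abelian groups of bounded torsion, a result also announced by Fox and Pham.

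Here we find $\mu(a,b)$ exactly, starting with $p=2$. As in~\cite{ez}, a sequence $\rho=(a_1,\dots,a_m)$ of positive integers is \emph{quasi-dyadic} if it is non-increasing and $a_1,\dots,a_{m-1}$ are powers of $2$. For such $\rho$, for $0\le k\le m$ and for $x\ge1$, define $\varphi^\rho_k(x)$ as follows. If $m=1$, then $\varphi_0^\rho(x)=a_1\circ x$ and $\varphi_1^\rho(x)=0$. If $m>1$, let $\tau=(a_2,\dots,a_m)$, write $x=qa_1\binom mk+y$ with $1\le y\le a_1\binom mk$, and set
\begin{equation}\label{phi}
\varphi^\rho_k(x)=qa_1\binom m{k+1}+
\begin{cases}
\varphi^\tau_{k-1}(y) & \text{if } y\le a_1\binom{m-1}{k-1},\\[3pt]
a_1\binom{m-1}{k}+\varphi^\tau_k\left(y-a_1\binom{m-1}{k-1}\right) & \text{otherwise.}
\end{cases}
\end{equation}
When all $a_i$ equal $1$ and $x\le\binom mk$, this is the Kruskal--Katona function for upper shadows~\cite{kruskal,katona}.

\begin{thm}\label{binary}
Let $G=\Z_2^n$, $n+1\le a\le2^n$ and $1\le b\le 2^n$. Then
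$$\mu(a,b)=\min_{m,\,\rho}\left\{2^{n-m}\binom m{\le k}+\varphi^\rho_k(x)\right\}.$$
Here $1\le m\le n$, the numbers $k$ and $x$ are given by~\eqref{expand}, and $\rho=(a_1,\dots,a_m)$ runs over the quasi-dyadic sequences with
$$a_1\le2^{n-m}\qquad\text{and}\qquad 2^{n-m}+a_1+\dots+a_m\ge a .$$
If $a\le b$, then this is also the minimum of $|A+B|$ over pairs of sizes $a,b$ with $\langle A\rangle=\langle B\rangle=G$.
\end{thm}

Theorem~\ref{binary} is derived from a result that holds for every prime. Let $\bar c$ denote the least power of $p$ that is at least $c$. Call $\pi=(a_0,\dots,a_m)$ an \emph{admissible partition} of $a=a_0+\dots+a_m$ in dimension $n$ if its parts are positive integers and
$$\bar a_0=p^{n-m},\qquad\qquad \bar a_i \text{ divides } a_{i-1}\quad(1\le i\le m).$$
We define a function $f_\pi$ on $\{0,\dots,p^n\}$ recursively, with the convention $c\circ0=0$. If $m=0$, then $f_\pi(b)=a_0\circ b$. Otherwise let $f$ be the function of $(a_0,\dots,a_{m-1})$, which is admissible in dimension $n-1$. Consider the integer sequences satisfying
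\begin{equation}\label{feasible}
b_0+\dots+b_{p-1}=b,\qquad 0\le b_j\le p^{n-1},\qquad b_{j-1}\ge f(b_j)\quad(1\le j<p).
\end{equation}
Let $u$ be the least value of $b_0$ and $v$ the largest value of $b_{p-1}$ among them, and set
\begin{equation}\label{rec}
f_\pi(b)=f(u)+a_m\circ(b-v).
\end{equation}

\begin{thm}\label{general}
Let $G=\Z_p^n$ with $p$ prime.
\begin{enumerate}
\item[(1)] If $\langle A\rangle=G$, then there is an admissible partition $\pi$ of $|A|$ such that $|A+B|\ge f_\pi(|B|)$ for all $B\subseteq G$.
\item[(2)] For every admissible partition $\pi$ of $a$ there is a total order on $G$, with initial segments $J(b)$ of size $b$, such that $\langle J(a)\rangle=G$ and $J(a)+J(b)=J(f_\pi(b))$ for all $b$.
\end{enumerate}
Hence $\mu(a,b)=\min_\pi f_\pi(b)$, taken over the admissible partitions of $a$. For $a\le b$ the minimum is attained by affinely generating sets $A\subseteq B$.
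\end{thm}

Say that an affinely generating set $A$ is \emph{optimal for $b$} if $|A+B|=\mu(|A|,b)$ for some $B$ of size $b$. In the theorem of Gardner and Gronchi one set of each size is optimal for all $b$, and the same is true in~\eqref{hs}. One might hope to remove the minimum from Theorem~\ref{binary} by finding such a set. Our last result shows that no short list of sets will do.

\begin{thm}\label{many}
Let $G=\Z_2^n$ with $n\to\infty$. There are a size $a$ and $2^{(1-o(1))n/\log_2n}$ sizes $b\ge a$ such that no affinely generating set of size $a$ is optimal for two of them.
\end{thm}

\emph{Compressions} that keep an affine basis inside $A$ are our starting point. This strategy is due to Even-Zohar~\cite{ez}, and we use it with the compressions along lines of~\cite{ezl}. The proof of~\eqref{old} then retains from $A$ only a subgroup and a basis. We retain all of $A$, and solve the \emph{isoperimetric problem} of minimizing $|A+B|$ exactly for each of the model sets that arise. Our induction on the last coordinate is in the spirit of Frankl's proof of the Kruskal--Katona theorem~\cite{frankl}. The idea of an order adapted to one summand appears in~\cite{gg}.

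\textbf{Overview:}
Section~\ref{tools} collects the tools and describes the compressed sets. Theorem~\ref{general} is proved in Section~\ref{allp}, and Theorems~\ref{binary} and~\ref{many} in Section~\ref{two}.

\section{Tools}\label{tools}

\subsection{The Lexicographic Order and the Hopf--Stiefel Function}

Let $e_1,e_2,\dots$ be the standard basis vectors, and let $V_s$ be the span of the first $s$ of them. Thus $G=V_n$ and $V_0=\{0\}$. The \emph{index} of $\sum x_ie_i$, where $0\le x_i<p$, is the integer $\sum x_ip^{i-1}$. Ordering vectors by index gives the \emph{lexicographic order}. We write $I(a)$ for the set of vectors of index less than $a$, so $I(p^s)=V_s$. The \emph{slices} of a set $S\subseteq V_i$ are the sets $\{z\in V_{i-1}\mid z+je_i\in S\}$, numbered by $0\le j<p$.

We use the theorem behind~\eqref{hs} in the following form \cite{bl,ek,ekp}: for all sets $A,B\subseteq\Z_p^n$ and all sizes $a,b$,
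\begin{equation}\label{hsfacts}
|A+B|\ge|A|\circ|B|,\qquad\qquad I(a)+I(b)=I(a\circ b).
\end{equation}
If $\kappa\ge a\ge1$ is a power of $p$, then adding $I(a)$ preserves each coset of $I(\kappa)$. Therefore
\begin{equation}\label{shift}
a\circ(q\kappa+r)=q\kappa+a\circ r\qquad(q,r\ge0).
\end{equation}

\subsection{Compressions}

Let $w=e_i-y$ with $y\in V_{i-1}$. The \emph{compression} $C_w(S)$ has as many points as $S$ on each line in direction $w$, placed at the lexicographically first positions of the line. These are the positions with the smallest $i$-th coordinate. So $C_w$ preserves sizes and inclusions. If it changes a set, it lowers the sum of its indices, and hence no set can be changed by compressions indefinitely. The Cauchy--Davenport theorem gives, as shown in \cite[Section~2]{ezl},
\begin{equation}\label{comp}
C_w(A)+C_w(B)\subseteq C_w(A+B)\qquad\text{for all } A,B\subseteq G.
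\end{equation}
Directly from the definition, if $S\subseteq V_i$ has slices $S_0,\dots,S_{p-1}$ and $Y\subseteq V_{i-1}$, then
\begin{equation}\label{slices}
C_{e_i-y}(S)=S\ \text{ for all } y\in Y\quad\Longleftrightarrow\quad S_j+Y\subseteq S_{j-1}\ \text{ for all } 1\le j<p .
\end{equation}

\subsection{Layered Sets}

Let $\pi=(a_0,\dots,a_m)$ be admissible and let $h=n-m$. A set is \emph{layered of type $\pi$} if it has the form
$$A=A_0\cup(e_{h+1}+A_1)\cup\dots\cup(e_{h+m}+A_m),$$
where $0\in A_i$ and $|A_i|=a_i$ for all $i$, $A_0\subseteq V_h$, and for $i\ge1$
$$A_i+(A\cap V_{h+i-1})=A\cap V_{h+i-1}.$$
The model example is
$$A_\pi=I(a_0)\cup(e_{h+1}+I(a_1))\cup\dots\cup(e_{h+m}+I(a_m)).$$
It is layered because $\bar a_i$ divides all of $a_0,\dots,a_{i-1}$, so the earlier pieces are unions of cosets of $I(\bar a_i)$. It contains $0,e_1,\dots,e_n$, because $a_0>p^{h-1}$.

The next lemma is a variant of the structure lemmas in~\cite{ez,ezl}. What we add is the periodicity of the layers, and the divisibility of their sizes.

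\begin{lemma}[Reduction to layered sets]\label{structure}
If $\langle A\rangle=G$, then there is a layered set $A^*$ with $|A^*|=|A|$ such that, for every $b$,
$$\min_{|B|=b}|A^*+B|\le\min_{|B|=b}|A+B| .$$
\end{lemma}

\begin{proof}
After an invertible affine map we may assume $A\supseteq E=\{0,e_1,\dots,e_n\}$. If $y\in A\cap V_{i-1}$, then $C_{e_i-y}(A)$ still contains $E$. Indeed, $y$ and $e_i$ are the first two points of their line, and every other point of $E$ is first on its own. Apply such compressions until none of them changes $A$. By~\eqref{comp}, none of the minima increases. We show that the resulting set is layered.

The set $G$ is layered with $m=0$, so let $A\ne G$. Take the least $h$ with $V_h\not\subseteq A$, and put $m=n-h$ and $A_0=A\cap V_h$. Since $A_0\supseteq V_{h-1}\cup\{e_h\}$, its size $a_0$ satisfies $\bar a_0=p^h$.

Fix $1\le i\le m$. Let $S_0,\dots,S_{p-1}$ be the slices of $A\cap V_{h+i}$, and let $K_i=\{z\mid z+S_0=S_0\}$. By~\eqref{slices}, $S_j+S_0\subseteq S_{j-1}$ for $j\geq 1$. In particular $0\in S_1\subseteq K_i\subseteq S_0$. The set $S_0=A\cap V_{h+i-1}$ is a proper subset of $V_{h+i-1}$ containing a basis, so it is not a subgroup. Thus $|S_1|\le|K_i|<|S_0|$. No translate of $S_0$ fits in $S_1$, and it follows that $S_j=\varnothing$ for $j\ge2$. Taking $A_i=S_1$ gives the required form.

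It remains to check that the sizes $a_i=|A_i|$ form an admissible partition. We claim that $K_i+A_{i-1}=A_{i-1}$. For $i=1$ this is the definition of $K_1$. For $i\ge2$, slice $0$ of $A\cap V_{h+i-1}$ is strictly larger than the other slices. A translation preserving this set must therefore lie in $V_{h+i-2}$, and so preserves every slice, including $A_{i-1}$. This proves the claim. Hence $|K_i|$ divides $a_{i-1}$, and it is a power of $p$ that is at least $a_i$.
\end{proof}

\section{Addition of Generating Sets in $\Z_p^n$}\label{allp}

We first construct the order and compute the sums of its initial segments. This also shows that $f_\pi$ is well defined and monotone. The matching lower bound is then short.

\subsection{The Extremal Order}

\begin{prop}\label{order}
For each admissible $\pi=(a_0,\dots,a_m)$ there is a total order on $V_n$, with initial segments $J(b)$, such that:
\begin{enumerate}
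\item[(1)] $A_\pi+J(b)=J(f_\pi(b))$ for all $b$. In particular $f_\pi$ is non-decreasing and $f_\pi(b)\ge b$.
\item[(2)] The order begins with the points of $A_\pi$, listed lexicographically.
\item[(3)] If $p^s$ divides $a_m$, then each coset of $V_s$ is an interval, ordered lexicographically.
\end{enumerate}
\end{prop}

\begin{proof}
For $m=0$ take the lexicographic order and use~\eqref{hsfacts}. Let $m\ge1$, and let $A'$, $J'$ and $f$ belong to $(a_0,\dots,a_{m-1})$. Then $A_\pi=A'\cup(e_n+I(a_m))$. Number the points of $V_{n-1}$ from $1$ to $p^{n-1}$ in the order already constructed, and denote by $(j,y)$ the sum of $je_n$ and the $y$-th point.

Put $\kappa=\bar a_m$, which divides $a_{m-1}$. By (3), the cosets of $I(\kappa)$ in $V_{n-1}$ are numbered by the \emph{runs} $\{q\kappa+1,\dots,(q+1)\kappa\}$. Since $A'$ is a union of such cosets, $f$ is constant on each run, and its values are multiples of $\kappa$. Also, by (3), \eqref{hsfacts} and~\eqref{shift},
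\begin{equation}\label{small}
I(a_m)+J'(y)=J'(a_m\circ y),
\end{equation}
and for $y\ge1$ the number $a_m\circ y$ lies in the same run as $y$.

\medskip\noindent\emph{The order.}
Make $V_n$ into a forest with roots $(0,y)$, in which the parent of $(j,y)$ is $(j-1,f(y))$ for $j\ge1$. We list this forest in depth-first order. Explicitly, writing $f^j$ for the $j$-th iterate, attach to $(j,y)$ the word
$$\left(f^j(y),\,f^{j-1}(y),\,\dots,\,f(y),\,y\right),$$
and compare words as in a dictionary, with each word preceding its extensions. As $f$ is monotone, each slice keeps its old order. Hence the initial segment $J(b)$ that ends at $(j,y)$ has slices $J'(b_0),\dots,J'(b_{p-1})$, where
\begin{equation}\label{segment}
b_i=f^{j-i}(y)\quad(i\le j),\qquad\qquad b_i=\#\{z\ge1\mid f^{i-j}(z)<y\}\quad(i>j).
\end{equation}
Every $b_i$ with $i\ne j$ is a multiple of $\kappa$. Parents precede their children, so $(b_i)$ satisfies~\eqref{feasible}.

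\medskip\noindent\emph{The segment has $b_0=u$ and $b_{p-1}=v$.}
Let $(c_i)$ be any solution of~\eqref{feasible}. The set $S=\{(i,z)\mid z\le c_i\}$ has $b$ points and is closed under taking parents. If $c_0<b_0$, then all points of $S$ precede $(0,b_0)\in J(b)$, so $|S|<b$. If $c_{p-1}>b_{p-1}$, then $S$ contains the point $(p-1,b_{p-1}+1)\notin J(b)$ and its ancestors. By~\eqref{segment} it contains the whole initial segment ending at this point, so $|S|>b$. Both cases are impossible.

\medskip\noindent\emph{Proof of (1).}
The case $b=0$ is trivial, so let $J(b)$ end at $(j,y)$. By~\eqref{small}, slice $i\ge1$ of $A_\pi+J(b)$ is
$$J'(f(b_i))\cup J'(a_m\circ b_{i-1})=J'(a_m\circ b_{i-1}),$$
since $f(b_i)\le b_{i-1}$. Slice $0$ is
$$\left(A'+J'(b_0)\right)\cup\left(I(a_m)+J'(b_{p-1})\right)=J'(f(b_0)),$$
since $I(a_m)\subseteq A'$ and $b_{p-1}\le b_0$. At most one $b_i$ is not a multiple of $\kappa$, so by~\eqref{shift}
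$$|A_\pi+J(b)|=f(b_0)+\sum_{i=0}^{p-2}a_m\circ b_i=f(b_0)+a_m\circ(b-b_{p-1})=f_\pi(b).$$
Now compare these slices with~\eqref{segment}. If $j=p-1$, they are the slices of the segment ending at $(p-1,f(y))$. If $j<p-1$, they are the slices of the segment ending at $(j+1,y^*)$, where $y^*=a_m\circ y$. Here we use that $y$ and $y^*$ lie in one run, so $f(y^*)=f(y)$, and a value of $f$ is below $y^*$ exactly when it is below $y$.

\medskip\noindent\emph{Proof of (3) and (2).}
The points $(j,y)$ with $y$ in one run are consecutive siblings or consecutive roots, and only the last can have children. So they form an interval, ordered lexicographically. This gives (3), as $V_s\subseteq I(\kappa)$. Finally, the least positive value of $f$ is $f(1)=|A'|$. The order thus begins with the roots $(0,1),\dots,(0,|A'|)$, followed by $(1,1),\dots,(1,\kappa)$. This gives (2).
\end{proof}

\subsection{An Isoperimetric Inequality}

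\begin{prop}\label{iso}
If $A$ is layered of type $\pi$, then $|A+B|\ge f_\pi(|B|)$ for every $B\subseteq V_n$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being~\eqref{hsfacts}. Write $A=A'\cup(e_n+A_m)$, where $A'\subseteq V_{n-1}$ is layered of type $(a_0,\dots,a_{m-1})$, with function $f$.

Since $A_m+A'=A'$, the compressions $C_{e_n-y}$ with $y\in A'$ fix $A$. By~\eqref{comp} we may apply them to $B$ without increasing $|A+B|$, until they fix $B$ too. By~\eqref{slices}, the slices of $B$ then satisfy $A'+B_j\subseteq B_{j-1}$. By induction their sizes satisfy~\eqref{feasible} with $b=|B|$. Hence $|B_0|\ge u$ and $|B_{p-1}|\le v$.

Let $\tilde B$ be the set of points of $B$ whose last coordinate is not $p-1$. The sets $A'+B_0$ and $e_n+A_m+\tilde B$ lie in $A+B$. They are disjoint, as the first is inside $V_{n-1}$ and the second avoids it. By induction and~\eqref{hsfacts},
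$$|A+B|\ge f(|B_0|)+a_m\circ(b-|B_{p-1}|)\ge f(u)+a_m\circ(b-v)=f_\pi(b).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Part (1) follows from Lemma~\ref{structure} and Proposition~\ref{iso}. Part (2) is Proposition~\ref{order}, since $J(a)=A_\pi$. If $b\ge a$ then $J(b)\supseteq J(a)$, so $J(b)$ generates as well.
\end{proof}

\begin{rmk*}
Both parts of Theorem~\ref{general} can be iterated. Thus the least size of $A+\dots+A+B$, with $\ell$ copies of an affinely generating set $A$ of size $a$ and with $|B|=b$, is $\min_\pi f_\pi^\ell(b)$.
\end{rmk*}

\section{Exact Calculation in $\Z_2^n$}\label{two}

From now on $p=2$. By Propositions~\ref{order} and~\ref{iso}, $f_\pi(b)=\min_{|B|=b}|A_\pi+B|$ depends only on the set $A_\pi$. If $2^{h-1}<a_0<2^h$, or if $m=0$ and $a_0=2^h$, we can replace $a_0$ by the two parts $2^{h-1}$ and $a_0-2^{h-1}$. This keeps the partition admissible and does not change $A_\pi$. So it suffices to consider
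\begin{equation}\label{normal}
\pi=(2^h,a_1,\dots,a_m),\qquad h+m=n,\quad m\ge1,\quad a_1\le 2^h,
\end{equation}
where $\rho=(a_1,\dots,a_m)$ is a \emph{chain}, meaning that $\bar a_i$ divides $a_{i-1}$ for $2\le i\le m$. Every quasi-dyadic sequence is a chain.

\subsection{Shadows}

Fix a chain $\rho$ and let $V=\bigcup_s V_s$. \emph{Level $k$} consists of the pairs $(z,T)$, where $z\in V$ and $T$ is a $k$-subset of $\{1,\dots,m\}$. The \emph{shadow} of a set $S$ in level $k$ is
$$\delta_\rho S=\left\{(z+y,\,T\cup\{i\})\;\middle|\;(z,T)\in S,\ i\notin T,\ y\in I(a_i)\right\}.$$
For $0\le k\le m$, let $\psi_k^\rho(x)$ be the least size of the shadow of $x$ points in level $k$. We omit $\rho$ when it is clear. For a power of two $\lambda$, let $L_k(\lambda)$ be the part of level $k$ with $z\in I(\lambda)$, and let $U_k(\lambda)$ be the part of $L_k(\lambda)$ with $1\in T$.

\begin{lemma}[Optimal segments]\label{segments}
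Let $\pi$ be as in~\eqref{normal}, let $\kappa=2^h$, and let $0\le k\le m$. Then
\begin{equation}\label{link}
f_\pi\left(\kappa\binom m{<k}+x\right)=\kappa\binom m{\le k}+\psi_k(x)\qquad\text{for } 1\le x\le\kappa\binom mk .
\end{equation}
Moreover, $L_k(\kappa)$ has an order whose initial segments $S$ satisfy $|\delta S|=\psi_k(|S|)$. For a power of two $\lambda$, these segments include:
\begin{enumerate}
\item[(1)] $L_k(\lambda)$, if $a_1\le\lambda\le\kappa$;
\item[(2)] $U_k(\lambda)$, if $m\ge2$ and $a_2\le\lambda\le a_1$;
\item[(3)] $L_k(\lambda)\cup U_k(2\lambda)$, if $m\ge2$ and $a_2\le\lambda<a_1\le2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in V_h$, identify $(z,T)$ with $z+\sum_{i\in T}e_{h+i}$. Put $D_k=L_0(\kappa)\cup\dots\cup L_k(\kappa)$ and $D_{-1}=\varnothing$. For every non-empty $S\subseteq L_k(\kappa)$,
\begin{equation}\label{ball}
A_\pi+(D_{k-1}\cup S)=D_k\cup\delta S .
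\end{equation}
Take the order of Proposition~\ref{order}. The set $D_0=V_h$ is an initial segment, and hence by~\eqref{ball} so is each $D_k$. Restrict the order to each $L_k(\kappa)$. By~\eqref{ball}, the shadow of an initial segment is an initial segment. By Proposition~\ref{iso}, initial segments have the smallest shadows among subsets of $L_k(\kappa)$ of their size.

By Proposition~\ref{order}(2), $L_0(\lambda)$ is an initial segment for $\lambda\le\kappa$, and $U_1(\lambda)$ is one for $\lambda\le a_1$. The sets in (1) and (3) are the iterated shadows of $L_0(\lambda)$, where for (3) we use $I(\lambda)+I(a_1)=I(2\lambda)$. The sets in (2) are the iterated shadows of $U_1(\lambda)$, apart from $U_0(\lambda)=\varnothing$.

Finally, any $x\le\kappa\binom mk$ points of level $k$ lie in $L_k(\kappa')$ for some power of two $\kappa'\ge\kappa$. Apply the above with $\kappa'$ in place of $\kappa$. The initial segment of size $x$ has a shadow that is no larger, and by (1) it lies in $L_k(\kappa)$. So the minimum over subsets of $L_k(\kappa)$ equals $\psi_k(x)$, and~\eqref{link} follows from~\eqref{ball}.
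\end{proof}

\begin{lemma}[Computing shadows]\label{cascade}
Let $\rho$ be a chain.
\begin{enumerate}
\item[(1)] If $\lambda\ge a_1$ is a power of two, then $\psi_k\left(\lambda\binom mk+x\right)=\lambda\binom m{k+1}+\psi_k(x)$.
\item[(2)] If $m\ge2$ and $a_1$ is a power of two, then~\eqref{phi} holds with $\psi$ in place of $\varphi$.
\item[(3)] If $\rho$ is quasi-dyadic, then $\psi^\rho_k(x)=\varphi^\rho_k(x)$ for all $x\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{segments} with $\kappa$ large, some optimal set consists of $L_k(\lambda)$ and $x$ further points. Taking shadows does not change the coset $z+I(\lambda)$. So the two parts have disjoint shadows, which gives the lower bound. For the upper bound, adjoin to $L_k(\lambda)$ a disjoint translate of an optimal set of size $x$.

(2) By (1) we may assume $x=y\le a_1\binom mk$. By Lemma~\ref{segments} with $\kappa=a_1$, some optimal $S\subseteq L_k(a_1)$ is contained in $U_k(a_1)$ or contains it. Index the parts of $\tau$ by $2,\dots,m$.

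For subsets of $U_k(a_1)$, deleting $1$ from each $T$ turns the $\rho$-shadow into the $\tau$-shadow of a set in level $k-1$. For a set $U_k(a_1)\cup S'$, with $S'$ a non-empty subset of $L_k(a_1)\setminus U_k(a_1)$, the shadow is the disjoint union of $U_{k+1}(a_1)$ and $\delta_\tau S'$. In both cases Lemma~\ref{segments}, applied to $\tau$, shows that the smallest $\tau$-shadow is available with all $z\in I(a_1)$. Since $|U_k(a_1)|=a_1\binom{m-1}{k-1}$, these are the two cases of~\eqref{phi}.

(3) For $m=1$ this follows from~\eqref{hsfacts}. For larger $m$ use (2) and induction.
\end{proof}

\subsection{Reduction to Quasi-Dyadic Sequences}

For the sum $A+A$, Even-Zohar~\cite{ez} rounds a part down to a power of two and passes the remainder to the next part. For $A+B$ we use this move together with a second one, rounding up, and show that for each size of $B$ at least one of them does no harm.

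\begin{lemma}[Merging two parts]\label{merge}
Let $\sigma=(r,a_2,\dots,a_m)$ be a chain with $m\ge2$, let $\tau=(r+a_2,a_3,\dots,a_m)$, and let $\lambda\ge r+a_2$ be a power of two. For every $S\subseteq L_k(\lambda)$ there are sets $S_0$ and $S_1$ in levels $k$ and $k-1$ of the chain $\tau$, with all $z\in I(\lambda)$, such that
$$|S_0|+|S_1|=|S|,\qquad\qquad|\delta_\tau S_0|+|\delta_\tau S_1|\le|\delta_\sigma S| .$$
\end{lemma}

\begin{proof}
Assume $S\neq\varnothing$. Write $\lambda=2^h$, let $A=A_{(\lambda,\sigma)}$, and use the notation of~\eqref{ball}. Let $z_r$ be the vector of index $r$. Since $\bar a_2$ divides $r$, the set $I(r+a_2)$ is the disjoint union of $I(r)$ and $z_r+I(a_2)$.

Compress along $w=e_{h+2}+e_{h+1}+z_r$. In $A$, this moves $e_{h+2}+I(a_2)$ to $e_{h+1}+z_r+I(a_2)$ and leaves the other points in place. Thus $C_w(A)$ is a copy of $A_{(\lambda,\tau)}$ that does not involve $e_{h+2}$. Each $D_j$ is fixed by $C_w$, so $C_w(D_{k-1}\cup S)=D_{k-1}\cup S'$ for some $S'\subseteq L_k(\lambda)$ with $|S'|=|S|$. By~\eqref{comp} and~\eqref{ball},
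$$C_w(A)+S'\subseteq C_w(D_k\cup\delta_\sigma S).$$
The right side has exactly $|\delta_\sigma S|$ points outside $D_k$. Let $S_0$ be the part of $S'$ with $2\notin T$, and let $S_1$ be the remaining part with $2$ deleted from each $T$. With the parts of $\tau$ indexed by $1,3,\dots,m$, the left side has $|\delta_\tau S_0|+|\delta_\tau S_1|$ points in level $k+1$.
\end{proof}

\begin{lemma}\label{dyadic}
Let $\rho=(a_1,\dots,a_m)$ be a chain, $0\le k\le m$ and $x\ge1$. There is a quasi-dyadic $\rho'=(a_1',\dots,a_m')$ with
$$a_1'\le\bar a_1,\qquad\sum a_i'\ge\sum a_i,\qquad\psi_k^{\rho'}(x)\le\psi_k^\rho(x).$$
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ take $\rho'=\rho$. Let $m\ge2$. If $a_1$ is a power of two, then Lemma~\ref{cascade}(2) expresses $\psi_k^\rho(x)$ as a constant plus one value of $\psi$ for $(a_2,\dots,a_m)$. The constant, the level and the argument depend only on $a_1,m,k,x$. Apply the induction hypothesis to that value. The new second part is at most $\bar a_2\le a_1$, so we are done.

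Otherwise $a_1=\lambda+r$, where $\lambda$ is a power of two and $0<r<\lambda$. Then $\bar a_2$ divides both $\lambda$ and $r$, so $r+a_2\le\lambda$. Hence
$$\rho^+=(2\lambda,a_2,\dots,a_m)\qquad\text{and}\qquad\rho^-=(\lambda,r+a_2,a_3,\dots,a_m)$$
are chains, with sums at least that of $\rho$. By the case already treated, it suffices to show that for one of them $\psi_k(x)$ is at most $\psi^\rho_k(x)$. Applying Lemma~\ref{cascade}(1) to all three chains, we may assume $x\le2\lambda\binom mk$. Let $S\subseteq L_k(2\lambda)$ be the initial segment of size $x$ for $\rho$. By Lemma~\ref{segments}, one of the following holds.

\begin{itemize}
\item $S\subseteq U_k(\lambda)$. Then the shadow of $S$ does not depend on the first part, so $\delta_{\rho^+}S=\delta_\rho S$.

\item $S\supseteq L_k(\lambda)\cup U_k(2\lambda)$. Then $\delta_\rho S$ contains $U_{k+1}(2\lambda)$. These are the only points that raising $a_1$ to $2\lambda$ could add, so again $\delta_{\rho^+}S=\delta_\rho S$.

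\item $U_k(\lambda)\subsetneq S\subseteq L_k(\lambda)\cup U_k(2\lambda)$. Let $e$ be the basis vector of index $\lambda$, so that $I(a_1)=I(\lambda)\cup(e+I(r))$. Let $\theta$ send $(z,T)$ to $(z+e,T)$ if $1\in T$, and fix it otherwise. Then $S$ is the disjoint union of $U_k(\lambda)$ and $\theta(S^*)$ for some $S^*\subseteq L_k(\lambda)$. With $\sigma=(r,a_2,\dots,a_m)$, the shadow $\delta_\rho S$ contains the disjoint sets $U_{k+1}(\lambda)$ and $\theta(\delta_\sigma S^*)$. For $k=0$, the first of these inclusions uses $S\ne\varnothing$.

Apply Lemma~\ref{merge} to $S^*$, and now index the parts of $\tau$ by $2,\dots,m$. The set
$$\tilde S=U_k(\lambda)\;\cup\; S_0\;\cup\;\{(z+e,T\cup\{1\})\mid(z,T)\in S_1\}$$
has $x$ points. Since $\rho^-=(\lambda,\tau)$,
$$|\delta_{\rho^-}\tilde S|\le|U_{k+1}(\lambda)|+|\delta_\tau S_0|+|\delta_\tau S_1|\le|U_{k+1}(\lambda)|+|\delta_\sigma S^*|\le|\delta_\rho S| .\qedhere$$
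\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
By~\eqref{link} and Lemma~\ref{cascade}(3), the term of $(m,\rho)$ equals $f_\pi(b)$ for $\pi=(2^{n-m},\rho)$. The set $A_\pi$ has at least $a\ge n+1$ points, so it has an affinely generating subset of size $a$. Thus every term is at least $\mu(a,b)$.

Conversely, by Theorem~\ref{general}, $\mu(a,b)=f_\pi(b)$ for a partition $\pi$ of $a$ of the form~\eqref{normal}. By~\eqref{link} and Lemma~\ref{dyadic}, its chain can be replaced by a quasi-dyadic one that meets the two conditions of the theorem, without increasing $f_\pi(b)$. The last assertion is part of Theorem~\ref{general}.
\end{proof}

\begin{rmks*}[on Theorem~\ref{binary}]
$ $
\begin{enumerate}
\item Since $\varphi^\rho_k(x)$ is non-decreasing in $a_m$, only the least permitted $a_m$ matters. There are $\binom{n-1}{m-1}$ choices of $a_1,\dots,a_{m-1}$. So at most $2^{n-1}$ terms are needed, and each takes fewer than $n$ steps of~\eqref{phi}.

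\item Let $n=5$ and $a=10$. Every candidate set contains $A_{(4,2,2,2)}$, which is the preimage of a Hamming ball in $\Z_2^4$, or $A_{(8,1,1)}$. The formula gives the following values, with $\mu(10,b)$ in bold.
$$\begin{array}{c|ccc}
b&10&11&17\\\hline
\text{the bound \eqref{old}}&22&23&28\frac13\\
f_{(4,2,2,2)}(b)&\mathbf{22}&\mathbf{26}&30\\
f_{(8,1,1)}(b)&25&\mathbf{26}&\mathbf{29}
\end{array}$$
Thus the Hamming ball need not be the best choice of $A$, even when it has exactly the right size.

\item The gain over~\eqref{old} can be a constant factor. Take any $a$ with $t\to\infty$, and $b=\lfloor a/\sqrt t\rfloor$. In~\eqref{old} we have $k=1$, and the bound is $(\frac12+o(1))tb$. On the other hand, an admissible partition of $a$ has $2^{n-m}<2a$, so $m>t-\log_2(2t+2)$. Its parts are non-increasing, so $J(b)$ meets the piece $e_{h+i}+I(a_i)$ only if $i\le(m+1)/\sqrt t$. For the other $i$, the translates $e_{h+i}+J(b)$ are pairwise disjoint. Hence $\mu(a,b)\ge(1-o(1))tb$.
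\end{enumerate}
\end{rmks*}

\subsection{Many Sets Are Needed}

\begin{proof}[Proof of Theorem~\ref{many}]
We first find many small values of $b$, each of which can be read off from the partition of any set that is optimal for it. We then pass to large values by taking complements.

\medskip\noindent\emph{Parameters.}
For large $n$ put
$$L=\lceil\log_2n\rceil+3,\qquad t=\lceil6n/L\rceil,\qquad s=n-t,\qquad R=\lfloor s/L\rfloor=(1-o(1))\frac n{\log_2n}.$$
Let $d_0=\lceil2t/3\rceil$ and $d_R=1$, and choose $d_1,\dots,d_{R-1}\in\{1,2\}$ freely. Then $\sum d_i\le t+1\le n$. Set $\kappa_0=2^s$ and $\kappa_i=2^{s-iL}/d_i$ for $1\le i\le R$, and let
$$a=\sum_{i=0}^Rd_i\kappa_i,\qquad\gamma_i=\sum_{j>i}\kappa_j,\qquad b=\kappa_0-\gamma_0,\qquad\Gamma_i=\sum_{j\ge i}d_j\gamma_j .$$
The number $a$ is the same for all $2^{R-1}$ choices, and $(t+2)2^{s-1}<a\le(t+1)2^s$. Since $\kappa_{i+1}\le\kappa_i/(4n)$, we have $\Gamma_i\le n\gamma_i<\kappa_i/2$. In particular $\Gamma_0<b$.

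Define the non-negative, non-decreasing function $\varepsilon(x)=x\circ b-b$ for $x\ge1$. By~\eqref{shift}, $2^j\circ b$ is $b$ rounded up to a multiple of $2^j$. So $\varepsilon(2^j)$ is the residue of $\gamma_0$ modulo $2^j$ for $j\le s$. This gives the first two of the following relations:
\begin{equation}\label{excess}
\varepsilon(\kappa_i)=\gamma_i,\qquad\varepsilon(2\kappa_{i+1})=\gamma_i\quad(i<R),\qquad\varepsilon(\kappa_i+1)\ge\kappa_i\quad(i\ge1).
\end{equation}
For the third, apply~\eqref{hs} to $(\kappa_i+1)\circ b$. A term with $2^j\le\kappa_i$ is at least $\kappa_i+b$. A term with $2^j>\kappa_i$ is at least $(2\kappa_i)\circ b=b+\gamma_{i-1}\ge b+\kappa_i$.

Take $t+1$ affinely independent cosets of $V_s$. For each $i$, place translates of $I(\kappa_i)$ in $d_i$ of them, and place one point in each coset that is left. The resulting set generates $G$ and has at least $a$ points. Adding $I(b)$ to it shows that
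\begin{equation}\label{upper}
\mu(a,b)\le(t+1)b+\Gamma_0\le(t+1)2^s .
\end{equation}

\medskip\noindent\emph{An optimal set determines $d_1,\dots,d_{R-1}$.}
Let $\langle A\rangle=G$ and $|A|=a$. Fix a partition $\pi$ for $A$ as in Theorem~\ref{general}(1), in the form~\eqref{normal}. As $(t+2)2^{s-1}<a\le(n-h+1)2^h$, we have $h\ge s$. Cut each part of $\pi$ into pieces of size $2^s$ and at most one smaller piece. The resulting multiset $X$ does not depend on $b$, and $|X|\ge2^{h-s}+n-h\ge t+1$. Since $b\le2^s\le2^h$, we have $J(b)=I(b)$, and by~\eqref{shift}
$$f_\pi(b)=\sum_{i=0}^ma_i\circ b=|X|\,b+\sum_{x\in X}\varepsilon(x).$$

Suppose that $A$ is optimal for $b$. Then~\eqref{upper} forces $|X|=t+1$ and $\sum_{x\in X}\varepsilon(x)\le\Gamma_0$. Let $X_i$ consist of the pieces of size at most $\kappa_i$. We show by induction that
$$\sum_{x\in X_i}x\ge\sum_{j\ge i}d_j\kappa_j,\qquad\qquad\sum_{x\in X_i}\varepsilon(x)\le\Gamma_i .$$
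This holds for $i=0$. Assume it for some $i<R$. The pieces of size at most $2\kappa_{i+1}$ add up to at most $2n\kappa_{i+1}<\kappa_i$. So at least $d_i$ pieces lie in $(2\kappa_{i+1},\kappa_i]$, and by~\eqref{excess} each has $\varepsilon(x)=\gamma_i$. Remove $d_i$ of them from $X_i$. The remaining pieces satisfy both inequalities for $i+1$. As $\Gamma_{i+1}<\kappa_{i+1}$, the third relation in~\eqref{excess} shows that none of them exceeds $\kappa_{i+1}$. So they form $X_{i+1}$, completing the induction.

It follows that for $1\le i<R$, exactly $d_i$ pieces of $X$ lie in $(2^{s-(i+1)L},2^{s-iL}]$. Hence $A$ is optimal for at most one of the $2^{R-1}$ values of $b$.

\medskip\noindent\emph{Passing to large sizes.}
Let $b^*=2^n-\mu(a,b)$. By~\eqref{upper}, $b^*\ge a$ for large $n$. In $\Z_2^n$, the set $A+B$ avoids a set $C$ if and only if $A+C$ avoids $B$. Applying this to an extremal pair for $b$ gives $\mu(a,b^*)\le2^n-b$.

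Now let $A$ be optimal for $b^*$, with partner $B^*$, and let $C$ consist of $b$ points outside $A+B^*$. Then $|A+C|\le2^n-b^*=\mu(a,b)$, so $A$ is optimal for $b$. Therefore the $2^{R-1}$ numbers $b^*$ are distinct, and no set is optimal for two of them.
\end{proof}

\begin{rmk*}
Theorem~\ref{many} bounds the number of extremal sets, and not the cost of finding the right one. We do not know whether the minimum in Theorem~\ref{binary} can be evaluated in time polynomial in $n$.
\end{rmk*}

\end{document}
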